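\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\oo}{\operatorname{ord^*}}

\title[The Kurlberg--Pomerance bounds for periods]
{On the Kurlberg--Pomerance bounds for the periods of two generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix an integer $e\ge2$. Starting from a seed $u$, the linear congruential
generator iterates the map $v\mapsto ev+b$ modulo $n$, and the power
generator iterates $v\mapsto v^e$. Each eventually enters a cycle, and one
would like to know that the cycle is long for most moduli.

Let $\oo(e,n)$ be the order of $e$ modulo the largest divisor of $n$ prime
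to $e$. This is the period of the first generator when $e-1$ and
$(e-1)u+b$ are prime to $n$. The second has period $\oo(e,\oo(u,n))$. For
a seed of maximal order this is $\oo(e,\lambda(n))$, where $\lambda(n)$ is
the exponent of the group $(\mathbf Z/n\mathbf Z)^\times$.

Erd\H os and Murty \cite{EM} proved that $\oo(e,p)\ge p^{1/2+\epsilon(p)}$
for almost all primes $p$, whenever $\epsilon(t)\to0$. Composite moduli
were treated by Kurlberg and Rudnick \cite{KR} and, under the Generalized
Riemann Hypothesis (GRH), by Kurlberg \cite{K} and by Li and Pomerance
\cite{LP}. Kurlberg and Pomerance \cite{KP} then bounded $\oo(e,N)$ from
below in the following four cases, where $X$ is the modulus of the
generator.
\[
\begin{array}{clcc}
&\text{chosen uniformly at random}&\quad X\quad&N\\ \hline
\text{(a)}&\text{a positive integer }n\le x&n&n\\
\text{(b)}&\text{a prime }p\le x&p&p-1\\
\text{(c)}&\text{a pair of primes }p,r\le x&pr&\lambda(pr)\\
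\text{(d)}&\text{a positive integer }n\le x&n&\lambda(n)
\end{array}
\]
We say that an event holds \emph{almost always} if its probability tends
to $1$ as $x\to\infty$. The purpose of this note is to give one short
proof of Theorems~1--4 of \cite{KP}, which we state together.

\begin{thm}\label{thm:main}
In each of the cases {\rm(a)--(d)}:
\begin{enumerate}
\item If $\epsilon(t)\to0$ as $t\to\infty$, then
$\oo(e,N)\ge X^{1/2+\epsilon(X)}$ almost always.
\item For each $\rho<1$ there is a $\gamma>0$ such that, for all large
$x$, we have $\oo(e,N)\ge X^{1/2+\gamma}$ with probability at least $\rho$.
\item {\rm(GRH)} If $\epsilon>0$ is fixed, then $\oo(e,N)>X^{1-\epsilon}$
almost always.
\end{enumerate}
\end{thm}

As $\rho$ is arbitrary, all three parts pass to any subfamily of positive
lower density. Thus in (a) one may require $(e,n)=1$, and in (c) one may
require $p<r<2p$. We also recover the sharp form of part 3 for general
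moduli, \cite[Theorems~27 and~28]{KP}.

\begin{thm}\label{thm:sharp}
{\rm(GRH)} Fix $e,u\ge2$. On a set of integers $n$ of density $1$, both
$\oo(e,\lambda(n))$ and $\oo(e,\oo(u,n))$ have the form
\[
n\exp\bigl(-(1+o(1))(\log\log n)^2\log\log\log n\bigr).
\]
\end{thm}

The proof of part 1 in \cite{KP} sorts the primes by whether the order of
$e$ is low, medium or high, and shows, case by case, that the high primes
make up a large part of $N$. It depends on a theorem of Indlekofer and
Timofeev \cite{IT} about divisors of $p-1$ near $\sqrt p$, and on the lower
bounds for $\lambda$ and $\lambda\circ\lambda$ in \cite{FPS} and
\cite{MP}. Part 2 is proved separately from two theorems of Baker and
Harman \cite{BH1,BH2}. The closest later argument that we know of, due to
Agrawal and Pollack \cite{AP}, treats a variant of case (a) on the same
plan, using Ford's theorem on divisors of shifted primes. Pollack \cite{P}
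notes that the exponent $1/2$ in case (a) is still the best known.

Our proof of Theorem~\ref{thm:main} needs none of these results. It rests
on two observations. First, a union bound and a first moment show that
$\oo(e,N)$ is nearly as large as the product of the orders at the prime
factors of $N$. This yields the exponent $1/2-o(1)$, and on the GRH the
exponent $1-o(1)$, in all four cases together. Second, to get beyond $1/2$
it is then enough to find \emph{one} prime factor $q>x^\eta$ of $N$ with
$\oo(e,q)>q^{3/5}$. A positive proportion of all primes satisfy the last
inequality, so the upper bound sieve supplies such a factor with
probability close to $1$ when $\eta$ is small. Thus we never have to show
that primes of medium order are rare.

Several ingredients are old. The comparison of an order with a product of
local orders, by way of common factors of shifted primes, goes back to
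\cite{KR}. Lemmas~\ref{lem:half} and~\ref{lem:grh} use arguments of Hooley
\cite{H}, and Lemma~\ref{lem:goldfeld} is essentially due to Goldfeld
\cite{G}. Lemma~\ref{lem:mp}, which is needed only for
Theorem~\ref{thm:sharp}, is a form of the theorem of Martin and Pomerance
\cite{MP}, and our proof is a shortened version of theirs. All of these
lemmas are proved below.

\section{Preliminary lemmas}

The letters $p,q,r$ denote primes, $x$ is large, and $y=\log\log x$.
Implied constants may depend on $e$ and $u$. We write $\Prob$ and $\E$ for
probability and expectation, and abbreviate $\oo(e,m)$ to $\ell(m)$. Note
that $\ell(q)\mid q-1$ and $\ell(\lcm(a,b))=\lcm(\ell(a),\ell(b))$.

Let $\pi(t;d)$ be the number of primes $p\le t$ with $p\equiv1\pmod d$.
Besides the prime number theorem and the estimates of Mertens, the
unconditional parts of Theorem~\ref{thm:main} use three standard tools.

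\smallskip
\noindent\emph{The Brun--Titchmarsh inequality} \cite{MV}. For $d<t$ we
have $\pi(t;d)\le2t/(\phi(d)\log(t/d))$. Hence
$\pi(t;d)\ll t/(\phi(d)\log(2t/d))$ for $d\le t$, and by partial summation
\begin{equation}\label{S}
S(d):=\sum_{p\le x,~d\mid p-1}\frac1p~\ll~\frac y{\phi(d)}.
\end{equation}

\noindent\emph{The Bombieri--Vinogradov theorem} \cite[Chapter~28]{D}. For
fixed $\alpha<1/2$ and $A>0$,
\[
\sum_{d\le t^\alpha}\max_{2\le v\le t}
\Bigl|\pi(v;d)-\frac{\li(v)}{\phi(d)}\Bigr|~\ll~\frac t{\log^At}.
\]

\noindent\emph{Brun's upper bound sieve} \cite[Theorem~2.2]{HR}. Let $\TT$
be any set of odd primes up to $\sqrt x$. The proportion of integers
$n\le x$ with no prime factor in $\TT$ is
$O(\exp(-\sum_{q\in\TT}1/q))$. The same bound holds for the proportion of
primes $p\le x$ such that $p-1$ has no prime factor in $\TT$.

\smallskip
It is easier to work with products than with least common multiples, so in
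cases (a), (b), (c), (d) respectively we put
\[
M~=~n,\qquad p-1,\qquad (p-1)(r-1),\qquad\prod_{p\mid n}(p-1).
\]
Write $M=q_1\cdots q_k$ as a product of primes, with repetitions allowed.
Each $q_i$ is at most $x$ and divides $N$. Moreover $M\le X$ and
\begin{equation}\label{size}
\E\log(X/M)~\ll~1.
\end{equation}
Indeed, $X/M\le4$ in the first three cases, while in case (d) the
expectation is at most
$\sum_p\bigl(p^{-1}\log\frac p{p-1}+\sum_{a\ge2}p^{-a}\log p\bigr)$.

\begin{lem}\label{lem:gcd}
Almost always, $(q_i-1,q_j-1)\le\log^5x$ for all $i\ne j$.
\end{lem}

\begin{proof}
Let $q,q'$ be primes, possibly equal. If $qq'$ divides a product, then
either it divides one factor, or $q$ and $q'$ divide two different
factors. In case (d) this gives
\begin{equation}\label{pair}
\Prob(qq'\mid M)~\le~S(qq')+S(q)S(q')~\ll~\frac{y^2}{qq'}.
\end{equation}
Using the trivial bound $\pi(x;d)\le x/d$ in cases (b) and (c), we have
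$\Prob(qq'\mid M)\ll(\log x)^2/(qq')$ in every case. Now sum over
$d>\log^5x$ and over $q,q'\le x$ with $q\equiv q'\equiv1\pmod d$. Since
$\phi(d)\gg d^{3/4}$, the probability of failure is
\[
\ll~\log^2x\sum_{d>\log^5x}S(d)^2~\ll~\frac{y^2}{\sqrt{\log x}}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:mean}
Let $w\ge0$ be a completely additive function such that
$\sum_{q\le t}w(q)\le W\pi(t)$ for $2\le t\le x$. Then $\E\,w(M)\ll Wy$ in
cases {\rm(a)--(c)}, and $\E\,w(M)\ll Wy^2$ in case {\rm(d)}.
\end{lem}

\begin{proof}
Let $2^{J-1}<x\le2^J$. A prime has at most one power in
$I_j=(2^{j-1},2^j]$, so the sum of $w(q)/q^a$ over the prime powers
$q^a\le x$ in $I_j$ is $O(W/j)$. Summing over $j\le J$ settles case (a).
In case (d) we have
\begin{equation}\label{meand}
\E\,w(M)~\le~\sum_{q^a\le x}w(q)S(q^a)~\ll~y\sum_{q\le x}\frac{w(q)}q,
\end{equation}
and this is $O(Wy^2)$. In case (b), the Brun--Titchmarsh inequality gives
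$\Prob(q^a\mid M)\ll J/((J+1-j)q^a)$ for $q^a\in I_j$, so that
\[
\E\,w(M)~\ll~W\sum_{j=1}^J\frac J{j(J+1-j)}~\ll~Wy.
\]
The expectation in case (c) is twice that in case (b).
\end{proof}

For $0<\theta\le1$, let $w_\theta$ be the completely additive function with
\[
w_\theta(q)~=~\max\{0,\,\log(q^\theta/\ell(q))\}.
\]
Call $\theta$ \emph{admissible} if
$\sum_{q\le t}w_\theta(q)\ll\pi(t)\log\log t$ for $t\ge3$. All three parts
of Theorem~\ref{thm:main} will come from the next inequality.

\begin{lem}\label{lem:key}
If $\theta$ is admissible, then almost always
\[
\ell(N)~\ge~X^\theta\exp(-y^8)\prod_{i=1}^k\max\{1,\,\ell(q_i)/q_i^\theta\}.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:mean} with $w(q)=1$ and with $w=w_\theta$, and recall
\eqref{size}. By Markov's inequality we have, almost always,
\[
k\le y^3,\qquad w_\theta(M)\le y^4,\qquad\log(X/M)\le y.
\]
Any positive integers $a_1,\dots,a_k$ satisfy
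$\lcm(a_1,\dots,a_k)\ge\prod_ia_i/\prod_{i<j}(a_i,a_j)$, because
$(a_j,\lcm(a_1,\dots,a_{j-1}))$ divides $\prod_{i<j}(a_i,a_j)$. Take
$a_i=\ell(q_i)$, which divides both $\ell(N)$ and $q_i-1$. By
Lemma~\ref{lem:gcd}, almost always
\[
\ell(N)~\ge~(\log x)^{-5k^2}\prod_i\ell(q_i)~\ge~\exp(-5y^7)\prod_i\ell(q_i).
\]
The lemma follows, since
\[
\prod_i\ell(q_i)~=~M^\theta\exp(-w_\theta(M))
\prod_i\max\{1,\,\ell(q_i)/q_i^\theta\}.\qedhere
\]
\end{proof}

\section{The exponent $1/2+\epsilon$}

A prime $q$ with $\ell(q)\le z$ divides $e\prod_{j\le z}(e^j-1)$. Hence,
for $z\ge1$,
\begin{equation}\label{few}
\#\{q:\ell(q)\le z\}~\ll~z^2.
\end{equation}

\begin{lem}\label{lem:half}
The exponent $1/2$ is admissible.
\end{lem}

\begin{proof}
By \eqref{few} there are $O(t/\log^2t)$ primes $q\le t$ with
$\ell(q)\le\sqrt t/\log t$, and each has $w_{1/2}(q)\le\log t$. Every
other prime $q\le t$ has $w_{1/2}(q)\le\log\log t$.
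\end{proof}

Call a set of primes \emph{thick} if it has positive lower density
relative to the set of all primes.

\begin{lem}[Goldfeld]\label{lem:goldfeld}
The set $\HH=\{p:\ell(p)>p^{3/5}\}$ is thick.
\end{lem}

\begin{proof}
With $\Lambda$ the von Mangoldt function, we have
\[
\sum_{d\le t}\Lambda(d)\pi(t;d)~=~\sum_{p\le t}\log(p-1)~\sim~t.
\]
By the Bombieri--Vinogradov theorem, the terms with $d\le t^{0.49}$
contribute $(0.49+o(1))t$. By the Brun--Titchmarsh inequality, those with
$t^{0.49}<d\le t^{0.6}$ contribute at most
\[
t\int_{0.49}^{0.6}\frac{2\,ds}{1-s}+o(t)~<~0.486\,t.
\]
Composite $d>t^{0.6}$ contribute $o(t)$, as $\pi(t;d)\le t/d$. So for
large $t$ there are at least $0.02\,t/\log t$ primes $p\le t$ for which
$p-1$ has a prime factor $r>t^{0.6}$. For such a $p$, either $r\mid\ell(p)$,
and then $p\in\HH$, or else $\ell(p)<t^{0.4}$. By \eqref{few} the latter
occurs only $O(t^{0.8})$ times.
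\end{proof}

\begin{lem}\label{lem:one}
For each thick set $\PP$ there are constants $c,C>0$ with the following
property. If $\eta>0$ is fixed and $x$ is large, the probability that $M$
has no prime factor $q\in\PP$ with $q>x^\eta$ is at most $C\eta^c$.
\end{lem}

\begin{proof}
We may assume that $\eta<1/2$. If $c>0$ is less than the lower density of
$\PP$, partial summation gives, for large $x$,
\[
\sum_{q\in\PP,~x^\eta<q\le\sqrt x}\frac1q~\ge~c\log\frac1{2\eta}-1.
\]
Brun's sieve now gives cases (a) and (b), and (b) implies (c).

By case (b), there is an $\eta_0>0$ for which the set $\PP'$ of primes $p$
such that $p-1$ has a prime factor $q\in\PP$ with $q>p^{\eta_0}$ is thick.
In case (d) it is enough that $n$ have a prime factor in $\PP'$ exceeding
$x^{\eta/\eta_0}$. So case (d) follows from case (a) applied to $\PP'$.
\end{proof}

\begin{thm}\label{thm:delta}
There are constants $c,C>0$ such that, in each of the four cases, for
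every fixed $\delta>0$ and all large $x$,
\[
\Prob\bigl(\ell(N)\le X^{1/2+\delta}\bigr)~\le~C\delta^c.
\]
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:goldfeld} and~\ref{lem:one}, outside an event of
probability $O(\delta^c)$ some $q_i$ lies in $\HH$ and exceeds
$x^{30\delta}$. This prime has $\ell(q_i)/q_i^{1/2}>x^{3\delta}$. Outside
a further event of probability $o(1)$, Lemmas~\ref{lem:key}
and~\ref{lem:half} give
\[
\ell(N)~\ge~X^{1/2}\exp(-y^8)\,x^{3\delta}~>~X^{1/2+\delta},
\]
since $X\le x^2$.
\end{proof}

Now suppose that $\epsilon(t)\to0$. For each fixed $\delta>0$ we have
$\epsilon(X)\le\delta$ almost always, because $X\ge\sqrt x$ almost always.
Thus the inequality in part 1 of Theorem~\ref{thm:main} fails with
probability at most $C\delta^c+o(1)$. As $\delta$ is arbitrary, part 1 is
proved.

\section{The exponent $1/2+\gamma$}

Part 2 of Theorem~\ref{thm:main} is Theorem~\ref{thm:delta} with
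$\delta=\gamma$ chosen so that $C\gamma^c\le1-\rho$.

\medskip
\noindent\emph{Remark.} For an unspecified positive proportion $\rho$,
Theorems~21 and~22 of \cite{KP} give the numerical values $\gamma=0.177$
in case (a) and $\gamma=0.092$ in the other cases. These come from the
following results of Baker and Harman, which we use only in this remark.
\begin{itemize}
\item[(i)] The primes $q$ for which $q-1$ has a prime factor exceeding
$q^{0.677}$ form a thick set \cite[(7.1)]{BH2}.
\item[(ii)] For $x^{0.51}\le Q\le\frac12x^{0.52}$, all but $O(Q/\log^2x)$
primes $q\in(Q,2Q]$ satisfy $\pi(x;q)\gg\pi(x)/q$ \cite[Theorem~1]{BH1}.
\end{itemize}
Used as in \cite{KP}, they give the same values here. By the
Brun--Titchmarsh inequality, raising the exponent in (i) to $\beta$ loses
a proportion $O(\beta-0.677)+o(1)$ of the primes. So, by \eqref{few}, the
set $\HH_1=\{q:\ell(q)>q^\beta\}$ is thick for some $\beta>0.677$. For
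fixed $\alpha\in(1/2,1)$, a positive proportion of the $n\le x$ have a
prime factor above $x^\alpha$ in any given thick set, as one sees by
summing $\lfloor x/q\rfloor$. Taking $\alpha=0.677/\beta$ gives case (a).

Next, sum (ii) over the $q\in\HH_1$ with $x^{0.5199}<q\le x^{0.52}$. No
prime $p\le x$ is counted twice, so for a positive proportion of them
$p-1$ has a prime factor $q$ with $\ell(q)/q^{1/2}>x^{0.09202}$.
Lemma~\ref{lem:key} now gives cases (b) and (c). It also gives case (d),
on taking $n$ with such a prime factor $p>x^{0.9999}$.

\section{The exponent $1-\epsilon$}

Put $i(q)=(q-1)/\ell(q)$. If $q\nmid e$ and $d\mid i(q)$, then $q$ splits
completely in the Kummer field $\mathbf Q(\zeta_d,e^{1/d})$, whose degree
is $\gg d\phi(d)$. The GRH enters only through the prime ideal theorem for
these fields, which gives, for $t\ge2$ and $d\le t$,
\begin{equation}\label{cheb}
\#\{q\le t:q\nmid e,~d\mid i(q)\}~\ll~\frac{\pi(t)}{d\phi(d)}+\sqrt t\log t.
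\end{equation}
See \cite[(28)]{H} for squarefree $d$, and
\cite[Corollary~6 and Lemma~9]{K} in general.

\begin{lem}\label{lem:grh}
Assume the GRH. After $O(\pi(t)\log\log t/\log t)$ of the primes $q\le t$
are discarded, the sum of $w_1(q)$ over the rest is $O(\pi(t))$. In
particular, the exponent $1$ is admissible.
\end{lem}

\begin{proof}
Let $t$ be large. Discard the $q$ with $\ell(q)\le\sqrt t/\log t$, which
include the prime factors of $e$. Also discard those for which $q-1$ is
divisible by a prime power in $(\sqrt t/\log^2t,\,\sqrt t\log t]$. These
prime powers have reciprocal sum $O(\log\log t/\log t)$, so \eqref{few}
and the Brun--Titchmarsh inequality bound the number discarded as claimed.

A remaining prime has $i(q)<\sqrt t\log t$, so every prime power dividing
$i(q)$ is at most $\sqrt t/\log^2t$. Since
$w_1(q)\le1+\sum_{d\mid i(q)}\Lambda(d)$, the sum in question is, by
\eqref{cheb},
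\[
\ll~\pi(t)+\sum_{d\le\sqrt t/\log^2t}\Lambda(d)
\Bigl(\frac{\pi(t)}{d\phi(d)}+\sqrt t\log t\Bigr)~\ll~\pi(t).
\]
The last assertion holds because each discarded prime has
$w_1(q)\le\log t$.
\end{proof}

Lemma~\ref{lem:key} with $\theta=1$ shows that, on the GRH,
$\ell(N)\ge X\exp(-y^8)$ almost always. This gives part 3, and the proof
of Theorem~\ref{thm:main} is complete.

\medskip
The rest of the paper is devoted to Theorem~\ref{thm:sharp}. We work in
case (d) and let $m$ be the product of the distinct primes dividing $M$,
so that $m\mid\lambda(n)$. Write $A\approx B$ if $A-B=O(y^2\sqrt{\log y})$
almost always. By Markov's inequality this holds whenever
$\E|A-B|\ll y^2$.

\begin{lem}\label{lem:m}
We have $\log m\approx\log M\approx\log n$. On the GRH we also have
$w_1(m)\approx0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:gcd}, almost always every repeated prime factor of $M$
is at most $1+\log^5x$. Then $\log(M/m)\le w(M)$, where $w(q)=\log q$ for
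$q$ up to this bound and $w(q)=0$ beyond it. By \eqref{meand} we have
$\E\,w(M)\ll y^2$. With \eqref{size}, this proves the first assertion.

For the second, take instead $w(q)=\min\{w_1(q),y^3\}$. By
Lemma~\ref{lem:grh}, the sum $\sum_{q\le t}w(q)$ is $O(\pi(t)\log y)$ for
$t\le\exp(y^4)$, and is $O(\pi(t))$ for $\exp(y^4)<t\le x$. Hence
$\sum_{q\le x}w(q)/q\ll y$, and \eqref{meand} gives $w(M)\approx0$. In
particular $w(M)<y^3$ almost always, and then $w(M)=w_1(M)\ge w_1(m)$.
\end{proof}

\begin{lem}[Martin--Pomerance]\label{lem:mp}
We have $\log(\phi(m)/\lambda(m))\approx y^2\log y$.
\end{lem}

\begin{proof}
As in \cite{MP}, define
\[
g(q)=\sum_{d\mid q-1,~d\le y^2}\Lambda(d),\qquad
h(n)=\sum_{p\mid n}\,\sum_{q\mid p-1}g(q),\qquad
\mu=\sum_{p\le x}\frac{h(p)}p.
\]

\emph{First step:} $\log(\phi(m)/\lambda(m))\approx h(n)$. Let $k_d$ be the
number of primes $q\mid m$ with $d\mid q-1$. As $m$ is squarefree,
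\[
\log(\phi(m)/\lambda(m))~=~\sum_d\Lambda(d)\max\{k_d-1,0\}.
\]
For a prime power $d$, \eqref{pair} gives
$\E\,k_d(k_d-1)\ll y^2S(d)^2\ll y^4/d^2$. So the terms with $d>y^2$ have
total expectation $O(y^2)$. The other terms sum to
$\sum_{q\mid m}g(q)+O(y^2)$. Finally, $g(q)\le\log q$, so
$0\le h(n)-\sum_{q\mid m}g(q)\le\log(M/m)$, and Lemma~\ref{lem:m} applies.

\emph{Second step:} $h(n)\approx\mu$. Expanding $g$ and using \eqref{S},
we get $\sum_{q\le x}g(q)/q\ll y\log y$ and
\[
\sum_{q\le x}\frac{g(q)^2}q~\ll~y\sum_{d,d'\le y^2}
\frac{\Lambda(d)\Lambda(d')}{\lcm(d,d')}~\ll~y\log^2y.
\]
The Tur\'an--Kubilius inequality \cite[Chapter~4]{E} states that
$\E(h(n)-\mu)^2\ll\sum_{p\le x}h(p)^2/p$, with an absolute constant. The
right side equals
\[
\sum_{q\ne q'}g(q)g(q')S(qq')+\sum_qg(q)^2S(q)~\ll~y^3\log^2y.
\]

\emph{Third step:} $\mu=y^2\log y+O(y^2)$. If $0\le f(d)\le\log d$, then
uniformly for $t\ge2$,
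\begin{equation}\label{bv}
\sum_{p\le t}\frac1p\sum_{d\mid p-1,~d^3<p}f(d)
~=~\int_2^t\Bigl(\sum_{d^3<v}\frac{f(d)}{\phi(d)}\Bigr)\frac{dv}{v\log v}+O(1).
\end{equation}
Indeed, by partial summation and the Bombieri--Vinogradov theorem, the
parts of the two sides with $p$ and $v$ in $(2^j,2^{j+1}]$ differ by
$O(1/j^2)$.

First take $f(d)=\Lambda(d)$ for $d\le y^2$, and $f(d)=0$ otherwise. The
inner sum on the left is $g(p)$ when $p>y^6$, and that on the right is
$2\log y+O(1)$ when $v>y^6$. Smaller $p$ and $v$ contribute $O(\log^2y)$.
Thus
\[
\sum_{q\le t}\frac{g(q)}q~=~2\log y\,\log\log t+O(y)\qquad(2\le t\le x).
\]
Next take $t=x$, with $f=g$ on the primes and $f=0$ elsewhere. By the
estimate just proved, the right side of \eqref{bv} is
\[
\int_2^x\bigl(2\log y\,\log\log v+O(y)\bigr)\frac{dv}{v\log v}
~=~y^2\log y+O(y^2).
\]
The left side is $\mu$, less the terms $g(q)/p$ with $q\mid p-1$ and
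$q^3\ge p$. There are at most two such $q$ for each $p$. By the
Cauchy--Schwarz inequality these terms sum to at most
\[
\Bigl(\sum_{p\le x}\frac2p\Bigr)^{1/2}\Bigl(\sum_qg(q)^2S(q)\Bigr)^{1/2}
~\ll~y^{3/2}\log y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The kernel of $(\mathbf Z/ab\mathbf Z)^\times\to(\mathbf Z/b\mathbf Z)^\times$
has at most $a$ elements. Therefore
\begin{equation}\label{kernel}
\lambda(ab)\le a\lambda(b),\qquad\ell(b)\le\ell(ab)\le a\,\ell(b),
\end{equation}
where for $\ell$ we first remove from $a$ and $b$ the primes dividing $e$.
Also, for squarefree $s$, the number $\lambda(s)$ divides
$\ell(s)\prod_{q\mid s}i(q)$, so that
\begin{equation}\label{index}
\ell(s)~\le~\lambda(s)~\le~\ell(s)\exp(w_1(s)).
\end{equation}
We have $m\mid\lambda(n)$, $\lambda(n)\le n$ and $m/\phi(m)\ll y$. Hence
\eqref{kernel}, \eqref{index} and Lemmas~\ref{lem:m} and~\ref{lem:mp} give
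\[
\log\ell(\lambda(n))~\approx~\log\ell(m)~\approx~\log\lambda(m)
~\approx~\log n-y^2\log y.
\]
As $\log\log n=y+O(1)$ almost always, this is the assertion about
$\oo(e,\lambda(n))$.

Now write $\lambda(n)=a\cdot\oo(u,n)$. Let $s$ be the product of the
distinct primes dividing $n$, so that $s\ge M$, and let $w$ be the function
$w_1$ formed with $u$ in place of $e$. By \eqref{kernel}, and by
\eqref{index} for the base $u$,
\[
0~\le~\log a~\le~\log(n/M)+w(n).
\]
Lemma~\ref{lem:grh} and case (a) of Lemma~\ref{lem:mean} give
$\E\,w(n)\ll y^2$, so $\log a\approx0$. By \eqref{kernel}, the period
$\ell(\oo(u,n))$ lies between $\ell(\lambda(n))/a$ and $\ell(\lambda(n))$.
This proves the remaining assertion.
\end{proof}

\end{document}
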